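\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\par\noindent{\em #1}. }{\hfill$\square$\par\medskip}
\newcommand{\pdeg}{\mathop{\rm pdeg}\nolimits}
\newcommand{\wdeg}{\mathop{\rm wdeg}\nolimits}

\begin{document}

\title{A linear bound for weight multiplicities in modular representations of the special linear groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short elementary proof of the theorem of Baranov, Osinovskaya and Suprunenko on $p$-restricted irreducible representations of $SL_{n+1}(K)$ with small weight multiplicities. The proof also replaces their lower bound $\sqrt n/p-1$ by $n/3-1$, which does not depend on the characteristic and has the correct order of growth.
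\end{abstract}

\section{Introduction}

Throughout, $G_n=SL_{n+1}(K)$, where the field $K$ is algebraically closed of characteristic $p>0$, and all modules are rational and finite dimensional. We write $\omega_1,\ldots,\omega_n$ for the fundamental weights and put $\omega_0=\omega_{n+1}=0$. A simple module $M=L(\omega)$ with highest weight $\omega=\sum_{t=1}^n a_t\omega_t$ is {\em $p$-restricted} if every $a_t$ is less than $p$. Its {\em weight degree} and {\em polynomial degree} are
\[
\wdeg M=\max_\mu\dim M^\mu,\qquad \pdeg M=\sum_{t=1}^n ta_t,
\]
where $M^\mu$ is the weight space of weight $\mu$. The dual module $M^*$ has highest weight $\sum_t a_t\omega_{n+1-t}$ and the same weight degree.

The $p$-restricted simple modules of weight degree $1$ are known from the work of Seitz \cite[6.1]{Seitz} and of Zalesskii and Suprunenko \cite{ZS}. Their highest weights form the set
\[
\Omega_p=\{\omega_k,\ (p-1-a)\omega_k+a\omega_{k+1}\mid 0\le k\le n,\ 0\le a\le p-1\},
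\]
which is stable under duality. Baranov, Osinovskaya and Suprunenko showed that any other $p$-restricted module of small weight degree has, up to duality, small polynomial degree.

\begin{theorem}[{\cite[Theorem 1.3]{BOS}}]\label{old}
Let $M$ be a $p$-restricted simple $G_n$-module whose highest weight is not in $\Omega_p$, and put $d=\min\{\pdeg M,\pdeg M^*\}$.
\begin{itemize}
\item[$(i)$] For $d>n\ge16$ one has $\wdeg M>\sqrt n/p-1$.
\item[$(ii)$] For $d\le n$ one has $d-2\le\wdeg M\le d!$. In this case $M$ or $M^*$ is isomorphic to $L(a_1\omega_1+\ldots+a_d\omega_d)$ with $\sum_t ta_t=d$, and $\wdeg M$ depends on $(a_1,\ldots,a_d)$ but not on $n$.
\end{itemize}
Consequently, if $n\ge16$ and $\wdeg M\le\sqrt n/p-1$, then $(ii)$ applies and $d\le\sqrt n/p+1$.
\end{theorem}

This is the principal result of \cite{BOS} on individual modules, and the classification of inductive systems for type $A$ given there is built on it. The authors of \cite{BOS} expected the true bound in $(i)$ to be close to $n$, as it is for the other classical groups in odd characteristic. We give a simpler proof of Theorem~\ref{old}, which yields a linear bound at no extra cost.

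\begin{theorem}\label{new}
Let $M$ and $d$ be as in Theorem~$\ref{old}$. If $d>n$, then
\[
\wdeg M\ge n/3-1 .
\]
\end{theorem}

For $n\ge3$ the module $L(\omega_1+\omega_n)$ satisfies these assumptions. It is a composition factor of the adjoint module, so its weight degree is at most $n$. Thus the order of growth in Theorem~\ref{new} is best possible. We do not claim that the constant $1/3$ is.

Let $i$ and $j$ be the first and the last index $t$ with $a_t\ne0$. They cut the Dynkin diagram into three pieces, and for $d>n$ each piece gives a bound:
\begin{equation}\label{three}
\wdeg M\ge i-2,\qquad \wdeg M\ge j-i,\qquad \wdeg M\ge n-j-1 .
\end{equation}
Theorem~\ref{new} is the sum of these inequalities. The first is dual to the third. The third comes from the same construction as Theorem~\ref{old}$(ii)$. We write a vector of weight $(0,\ldots,0,1,\ldots,1)$ as a product of commuting root elements applied to a vector, and find a $3$-cycle that moves it. The $3$-cycle still moves the vector obtained by deleting all but $m$ of the factors, as long as its own three factors are kept. This gives a weight space on which the symmetric group of degree $m$ acts through a nonabelian quotient, and such a space has dimension at least $m-2$.

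The proof in \cite{BOS} depends on the description of the simple modules under the Schur functor, on James's results on minimal dimensions \cite{James83}, on the partition labelling the modular sign representation, and on a recursive multiplicity estimate of Kleshchev. Part $(i)$ is then reached by estimating polynomial degrees along a chain of Levi subgroups. None of these is needed here, nor is the classification of modules of weight degree $1$. Beyond basic highest weight theory we quote only the textbook Theorems~\ref{curtis} and~\ref{smith}.

Several ingredients are known, although we prove them. Letting the symmetric group act on the weight space of weight $(1,\ldots,1)$ is the idea of the Schur functor \cite[Chapter~6]{Green}, and it was applied to this problem in \cite[Proposition~3.3]{BOS}. That $p$-restricted simple modules are quotients of tensor powers is due to Clausen and James; see \cite{James80} and \cite[6.4]{Green}. The middle inequality in (\ref{three}) is \cite[Lemma~3.7]{BOS}, where it is deduced from Kleshchev's estimate; the case of two nonzero coefficients is in \cite[8.6]{Seitz}. Lemma~\ref{sym} goes back to Dickson \cite{Dickson} and Wagner; see \cite{CDW} for a recent treatment in a more general setting. The new step is the deletion of factors in Proposition~\ref{main}, which removes the requirement that the polynomial degree be bounded by the rank.

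\section{Notation and preliminaries}

Let $\lambda$ be a partition of $e$ with $j$ nonzero parts. For $r\ge j$ denote by $L_r(\lambda)$ the simple $GL_r(K)$-module with highest weight $\lambda$, and by $v^+$ a nonzero highest weight vector. The weights of $L_r(\lambda)$ are $r$-tuples of nonnegative integers with sum $e$. Distinct weights therefore remain distinct on $SL_r(K)$, and the weight degree is the same for both groups. The matrix units $E_{st}$ act as elements of the Lie algebra $\mathfrak{gl}_r$. The symmetric group $\Sigma_r$ acts by permutation matrices, and permutes the weight spaces by permuting the coordinates of the weights.

\begin{theorem}[{Curtis \cite{Curtis}; see \cite[II.3.15]{Jantzen}}]\label{curtis}
If $\lambda_t-\lambda_{t+1}<p$ for all $t$, then $L_r(\lambda)$ is a simple module for the Lie algebra $\mathfrak{gl}_r$. Hence it is generated by $v^+$ under the Lie algebra of strictly lower triangular matrices.
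\end{theorem}

\begin{theorem}[{Jantzen, Smith \cite{Smith}; see \cite[II.2.11]{Jantzen}}]\label{smith}
For $j\le k\le r$, the sum of the weight spaces $L_r(\lambda)^\mu$ with $\mu_{k+1}=\ldots=\mu_r=0$ is a $GL_k(K)$-module isomorphic to $L_k(\lambda)$.
\end{theorem}

\begin{corollary}\label{rank}
Let $k,r\ge j$. If a weight $\mu$ of $L_r(\lambda)$ has at most $k$ nonzero coordinates, then $\dim L_r(\lambda)^\mu\le\wdeg L_k(\lambda)$. In particular, $\wdeg L_r(\lambda)\le\wdeg L_e(\lambda)$, with equality for $r\ge e$.
\end{corollary}

\begin{proof}
For $k\le r$, move the nonzero coordinates of $\mu$ to the front and apply Theorem~\ref{smith}. For $k>r$, apply that theorem with $k$ and $r$ interchanged. The last assertion follows because no weight has more than $e$ nonzero coordinates.
\end{proof}

\begin{lemma}\label{sym}
Let $m\ge3$. If a $3$-cycle acts nontrivially on a $K\Sigma_m$-module $W$, then $\dim W\ge m-2$.
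\end{lemma}

\begin{proof}
We use induction on $m$. The image of $\Sigma_m$ in $GL(W)$ is nonabelian, so $\dim W\ge2$. We may thus assume that $m\ge5$, and then $W$ is faithful. Put $s_k=(k,k+1)$ and $U=\ker(s_{m-1}-1)$.

(a) Suppose that $U$ and $W/U$ both have dimension at least $2$. This settles $m=5$, so let $m\ge6$. The group $\Sigma_{m-2}$ acts on $U$ and $W/U$. Elements that are trivial on both spaces commute with each other, whereas the alternating group of degree $m-2$ is nonabelian. So a $3$-cycle in $\Sigma_{m-2}$ acts nontrivially on one of the two spaces. By induction, $\dim W\ge(m-4)+2$.

(b) Otherwise $s_{m-1}-1$ or $s_{m-1}+1$ has rank at most $1$, because $(s_{m-1}+1)W\subset U$. After tensoring with the sign module if necessary, all the operators $t_k=s_k-1$ have rank $1$.

We have $t_{k+1}t_k\ne0$. Otherwise conjugation by $(k,k+2)$ would give $t_kt_{k+1}=0$ too, and $s_k$ would commute with $s_{k+1}$. On the other hand, $t_kt_l=0$ for $|k-l|>1$. Otherwise $t_kt_l=t_lt_k$ would have the same kernel and image as each of $t_k$ and $t_l$, so $t_k$ and $t_l$ would be proportional. Then $s_k$ and $s_l$ would have the same centralizer in $\Sigma_m$, which is false for $m\ge5$.

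Choose $0\ne u_k\in t_kW$ for $1\le k\le m-2$. The operator $t_{k+1}$ kills $u_1,\ldots,u_{k-1}$ but not $u_k$, so these $m-2$ vectors are linearly independent.
\end{proof}

\section{Estimates for the weight degree}

In this section $M=L(\omega)$ is a nontrivial $p$-restricted simple $G_n$-module, $\omega=\sum_t a_t\omega_t$, and $i$ and $j$ are the first and the last index $t$ with $a_t\ne0$. Put $e=\pdeg M$ and $\lambda_t=a_t+\ldots+a_n$. Then $\lambda$ is a partition of $e$ with $j$ nonzero parts, it satisfies the assumption of Theorem~\ref{curtis}, and $M$ is the restriction of $L_{n+1}(\lambda)$ to $G_n$.

\begin{lemma}\label{middle}
$\wdeg M\ge j-i$.
\end{lemma}

\begin{proof}
Assume that $j>i$ and put $k=j+1$. The $j-i$ vectors
\[
v_i=E_{ki}v^+,\qquad v_s=E_{ks}E_{si}v^+\quad(i<s<j)
\]
have the same weight. We show that they are linearly independent. First, $v_i\ne0$, since $E_{i,i+1}E_{i+1,k}v_i=a_iv^+$. Now let $i<s<j$. The commutation relations give
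\[
E_{s,s+1}v_t=0\quad(i\le t<s),\qquad E_{s,s+1}v_s=-E_{k,s+1}E_{si}v^+ .
\]
It remains to see that the last vector is nonzero. Apply to it $E_{i+1,s}$ if $s>i+1$, and then $E_{s+1,j}$ if $s+1<j$. The result is $\pm E_{j+1,j}E_{i+1,i}v^+$, and $E_{i,i+1}E_{j,j+1}$ maps this to $\pm a_ia_jv^+\ne0$.
\end{proof}

Let $Y$ be a vector space with basis $y_1,\ldots,y_e$. We identify $H=GL(Y)$ with $GL_e(K)$, so that $\Sigma_e\subset H$ permutes the basis.

\begin{lemma}\label{even}
Let $\varphi:Y^{\otimes e}\to L_e(\lambda)$ be a nonzero homomorphism of $H$-modules. If all even permutations fix $z=\varphi(y_1\otimes\ldots\otimes y_e)$, then $\omega\in\Omega_p$.
\end{lemma}

\begin{proof}
We may assume that $e>1$. Bases of $Y$ are Zariski dense in $Y^e$, so $y_1\otimes\ldots\otimes y_e$ generates the $H$-module $Y^{\otimes e}$. A homomorphism is therefore determined by its value on this tensor. For $\sigma\in\Sigma_e$, the homomorphism
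\[
\varphi^\sigma(x_1\otimes\ldots\otimes x_e)=\varphi(x_{\sigma(1)}\otimes\ldots\otimes x_{\sigma(e)})
\]
has value $\sigma z$. Hence $\varphi^\sigma$ depends only on the parity of $\sigma$. For a transposition $\tau$, either $\varphi+\varphi^\tau$ is a nonzero symmetric map, or $\varphi$ is skew-symmetric. In the latter case $\varphi$ is symmetric for $p=2$ and alternating for $p>2$. So $L_e(\lambda)$ is a quotient of $\wedge^eY$ or of $S^eY$. In the first case $\lambda=(1,\ldots,1)$ and $\omega$ is fundamental.

In the second case the monomial $y^\lambda$ has nonzero image in $L_e(\lambda)$, since it spans the weight space of $S^eY$ of weight $\lambda$. For $s<j$ the monomial $y^\lambda y_s/y_{s+1}$ has weight higher than $\lambda$, so its image is zero. But $E_{s+1,s}$ maps it to $(\lambda_s+1)y^\lambda$. Thus $\lambda_s\equiv-1\pmod p$ for all $s<j$. As $\omega$ is $p$-restricted, this means that $a_s=0$ for $s<j-1$, and that $a_{j-1}+a_j=p-1$ if $j>1$. Therefore $\omega=(p-1-a_j)\omega_{j-1}+a_j\omega_j\in\Omega_p$.
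\end{proof}

\begin{proposition}\label{main}
Assume that $\omega\notin\Omega_p$. Let $m\le e$ be a positive integer with $\min\{e,j+m\}\le n+1$. Then
\[
m-2\le\wdeg M\le e!.
\]
\end{proposition}

\begin{proof}
We work in $L=L_{j+e}(\lambda)$. Take for $y_1,\ldots,y_e$ the last $e$ standard basis vectors of $K^{j+e}$, and let $H$ fix the first $j$ of them. For $0\le k\le e$ denote by $U_k$ the sum of the spaces $L^\mu$ with $\mu_{j+1}+\ldots+\mu_{j+e}=k$. Each $U_k$ is stable under $GL_j(K)\times H$. The group $H$ acts trivially on $U_0$, where its only weight is zero. By Theorem~\ref{smith} and conjugation by a permutation matrix, $U_e\cong L_e(\lambda)$ as an $H$-module.

For $s\le j$ and $x\in Y$ let $F_s(x)\in\mathfrak{gl}_{j+e}$ be the matrix whose $s$th column is $x$ and whose other columns are zero. These matrices commute with each other, map $U_k$ to $U_{k+1}$, and satisfy
\begin{equation}\label{conj}
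gF_s(x)g^{-1}=F_s(gx)\qquad(g\in H).
\end{equation}
The strictly lower triangular matrices are spanned by the $F_s(x)$ and by elements of $\mathfrak{gl}_j\oplus\mathfrak{gl}(Y)$. The latter preserve $U_0$, which contains $v^+$. By Theorem~\ref{curtis} and the Poincar\'e--Birkhoff--Witt theorem, $U_e$ is spanned by the vectors $F_{s_1}(x_1)\cdots F_{s_e}(x_e)u$ with $u\in U_0$. So we can fix $s_1,\ldots,s_e$ and a weight vector $u\in U_0$ such that the map
\[
\varphi:Y^{\otimes e}\to U_e,\qquad x_1\otimes\ldots\otimes x_e\mapsto F_{s_1}(x_1)\cdots F_{s_e}(x_e)u,
\]
is nonzero. By (\ref{conj}) it is an $H$-homomorphism, and it is surjective as $U_e$ is simple. The weight multiplicities of $Y^{\otimes e}$ are multinomial coefficients. Hence Corollary~\ref{rank} gives $\wdeg M\le\wdeg L_e(\lambda)\le e!$.

For the lower bound we may assume that $m\ge3$. By Lemma~\ref{even}, some $3$-cycle $c\in\Sigma_e$ moves the vector $z=F_{s_1}(y_1)\cdots F_{s_e}(y_e)u$. Choose a set $I\subset\{1,\ldots,e\}$ of size $m$ that contains the three points moved by $c$, and put
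\[
z_I=\Bigl(\prod_{t\in I}F_{s_t}(y_t)\Bigr)u .
\]
We obtain $z$ from $z_I$ by applying the operators $F_{s_t}(y_t)$ with $t\notin I$, and these commute with $c$ by (\ref{conj}). Therefore $c$ moves $z_I$.

The weight $\mu$ of $z_I$ has $\mu_{j+t}=1$ for $t\in I$ and $\mu_{j+t}=0$ for the other $t\in\{1,\ldots,e\}$. So the symmetric group on $I$ preserves $L^\mu$, and $\dim L^\mu\ge m-2$ by Lemma~\ref{sym}. Since $\mu$ has at most $\min\{e,j+m\}\le n+1$ nonzero coordinates, Corollary~\ref{rank} gives $\wdeg M\ge m-2$.
\end{proof}

\begin{proof}[Proof of Theorems~$\ref{old}$ and~$\ref{new}$]
Let $d\le n$. Replacing $M$ by $M^*$ if necessary, assume that $d=e$. Then $j\le d$, so $\omega$ has the stated form. Proposition~\ref{main} with $m=d$ gives $d-2\le\wdeg M\le d!$. By Corollary~\ref{rank}, $\wdeg M=\wdeg L_d(\lambda)$, which does not involve $n$. This proves Theorem~\ref{old}$(ii)$.

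Let $d>n$. Proposition~\ref{main} applies with $m=n+1-j$ and gives $\wdeg M\ge n-j-1$. For $M^*$ the index $j$ is replaced by $n+1-i$, so in the same way $\wdeg M\ge i-2$. With Lemma~\ref{middle} we have all the inequalities (\ref{three}), and
\[
3\wdeg M\ge(i-2)+(j-i)+(n-j-1)=n-3 .
\]
This proves Theorem~\ref{new}. Theorem~\ref{old}$(i)$ follows, since $n/3>\sqrt n/2\ge\sqrt n/p$ for $n\ge3$. Finally, if $n\ge16$ and $\wdeg M\le\sqrt n/p-1$, then $d\le n$ by $(i)$, and $d\le\wdeg M+2\le\sqrt n/p+1$ by $(ii)$.
\end{proof}

\end{document}
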